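\documentclass[12pt]{iopart}
\begin{document}
\title{Integrability Criterion for Acoustic Pulses in a Paramagnetic Crystal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We find all the cases in which the equations of plane acoustic pulses
interacting with impurities of effective spin $S=\frac12$ have an infinite
hierarchy of local conservation laws. The crystal symmetry, the geometry and
the pulse duration are arbitrary. The hierarchy exists if and only if the
unidirectional approximation is made and all the components coupled to the
spins have the same linear velocity. Otherwise there are no higher symmetries,
and the only local integrals are the energy, the wave momentum and the linear
ones. The same is proved for the unreduced Maxwell--Bloch equations of optics.
The kinks and neutral kinks of the modified sine--Gordon equation nevertheless
extend to exact solutions of the unreduced acoustic system.
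\end{abstract}
\pacs{05.45.Yv, 43.35.+d, 02.30.Ik}
\vspace{2pc}

Picosecond strain pulses \cite{HM} are much shorter than the relaxation times
of paramagnetic impurities in a cold crystal. Their interaction with the spins
is therefore coherent \cite{TR}, and it often leads to soliton equations.
Sazonov and Ustinov \cite{SU} showed that transverse pulses obey the integrable
modified sine--Gordon (mSG) equation, which has bipolar steady-state solitons
(neutral kinks) besides the usual kinks. Their derivation rests on four
assumptions: the Voigt geometry in a tetragonal or cubic crystal, the spectral
overlap condition
\begin{eqnarray}
\varepsilon\equiv(\omega_0\tau_p)^2\ll1
\label{sc}
\end{eqnarray}
on the Zeeman frequency $\omega_0$ and the pulse duration $\tau_p$, the
unidirectional propagation (UP) approximation, and the equality of the linear
velocities of the components.

The first two assumptions are known to be inessential for integrability. The
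reduced Maxwell--Bloch equations are integrable without (\ref{sc}) for one
field component \cite{Eil,AEGM} and for two components with special couplings
\cite{Z1,SZM}. Ustinov \cite{U} found a Lax pair for two components with
arbitrary couplings. A three-component acoustic system and its solitons were
studied in \cite{SU10} for propagation across the magnetic field. All these
models keep the UP approximation and matched velocities. When either is given
up, steady-state pulses are known in particular cases \cite{VS,MC,BU}, and the
Painlev\'e test has been applied to the unreduced optical equations \cite{G}.
To our knowledge, it has not been decided whether some choice of couplings
makes such a system integrable.

In this paper we answer this question for all couplings and all velocities.
The main result is a complete list of the local conservation laws, of any
order, when waves of at least two different velocities interact with the
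spins. It shows that neither of the last two assumptions of \cite{SU} can be
removed. For the remaining case we give one Lax pair valid for any geometry and
for up to three components. We also describe the steady-state pulses without
any of the four assumptions.

Let a plane pulse propagate along an arbitrary axis $x$ of a crystal of any
symmetry. Denote by $u_j$ ($j=1,2,3$) the displacements in the normal acoustic
modes, by $a_j$ their linear velocities, and put
${\cal E}_j=\partial u_j/\partial x$. The general traceless spin Hamiltonian
linear in the strain is
\begin{eqnarray}
\hat H=\frac{\hbar}{2}\,\bOmega\cdot\hat{\bsigma},\qquad
\bOmega=\bi{b}+\sum_j\bi{f}_j{\cal E}_j,
\label{H}
\end{eqnarray}
where $\hat{\bsigma}$ is the vector of the Pauli matrices, $\bi{b}$ describes
the Zeeman splitting, and the constant vectors $\bi{f}_j$ describe the
spin-elastic coupling. The case of \cite{SU} is $\bi{b}=-\omega_0\bi{e}_z$,
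$\bi{f}_1=0$, $\bi{f}_2=-\omega_0F_{44}\bi{e}_y$,
$\bi{f}_3=-\omega_0F_{55}\bi{e}_z$, $a_2=a_3=a$. As in that work, we neglect
relaxation, anharmonicity and lattice dispersion. Write the Bloch vector as
$\Tr(\hat\rho\hat{\bsigma})=s_0\bi{S}$, where $|\bi{S}|=1$ and $s_0>0$ is
constant. The semiclassical equations are
\begin{eqnarray}
\frac{\partial\bi{S}}{\partial t}=\bOmega\times\bi{S},\qquad
\frac{\partial^2u_j}{\partial t^2}-a_j^2\frac{\partial^2u_j}{\partial x^2}
=\gamma\,\bi{f}_j\cdot\frac{\partial\bi{S}}{\partial x}.
\label{full}
\end{eqnarray}
Here $\gamma=n_0\hbar s_0/2\rho$; $n_0$ is the concentration of the
impurities; $\rho$ is the density of the crystal. The UP approximation
\cite{Eil} replaces the wave equations by
\begin{eqnarray}
\frac{\partial{\cal E}_j}{\partial t}+a_j\frac{\partial{\cal E}_j}{\partial x}
=\frac{\gamma}{2a_j^2}\,\bi{f}_j\cdot\frac{\partial\bi{S}}{\partial t}.
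\label{UP}
\end{eqnarray}

Both models can be written in one form. Put
$\bi{g}_j=\sqrt{\gamma/2}\,\bi{f}_j/a_j$. In the case (\ref{full}), the
variables
\[
q_j^{\pm}=\frac{a_j{\cal E}_j\mp\partial u_j/\partial t}{\sqrt{2\gamma}}
+\bi{g}_j\cdot\bi{S}
\]
satisfy
$(\partial_t\pm a_j\partial_x)q_j^\pm=\bi{g}_j\cdot\partial_t\bi{S}$. In the
case (\ref{UP}), the variables $q_j=\sqrt{2/\gamma}\,a_j{\cal E}_j$ satisfy
this equation with the upper sign. Collecting the variables of equal velocity
into columns $q_\alpha$ ($\alpha=1,\dots,M$), we obtain
\begin{eqnarray}
\frac{\partial\bi{S}}{\partial t}=\bOmega\times\bi{S},\qquad
\frac{\partial q_\alpha}{\partial t}
+c_\alpha\frac{\partial q_\alpha}{\partial x}
=G_\alpha^T(\bOmega\times\bi{S}),\nonumber\\
\bOmega=\bi{b}+\sum_{\alpha=1}^MG_\alpha(q_\alpha-\kappa G_\alpha^T\bi{S}).
\label{sys}
\end{eqnarray}
The velocities $c_\alpha$ are distinct and nonzero, and $G_\alpha$ is the
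$3\times m_\alpha$ matrix whose columns are the corresponding $\bi{g}_j$.
System (\ref{full}) has $\kappa=1$ and velocities $\pm a_j$, so that $M\ge2$.
The UP approximation has $\kappa=0$ and velocities $a_j$. The choice
$\kappa=0$, $c_2=-c_1$, $G_2=G_1$ gives the unreduced Maxwell--Bloch equations
of a two-level optical medium.

The part of $q_\alpha$ lying in the kernel of $G_\alpha$ is a free wave that
does not interact with the spins. We discard it, so that $G_\alpha$ has rank
$m_\alpha\in\{1,2,3\}$. If $\bi{b}$ and all the columns of the $G_\alpha$ lie
on one line, there are no quantum transitions and all the waves are free. This
trivial case is excluded. Then, at a generic fixed $\bi{S}$, the vectors
$\bOmega\times\bi{S}$ span the tangent plane of the sphere as the $q_\alpha$
range over any open set. We call this the spanning property.

Let $\theta$ be the azimuth of $\bi{S}$ about the third axis of a fixed
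orthonormal frame $\bi{e}_1,\bi{e}_2,\bi{e}_3$, and define
\begin{eqnarray}
w_\alpha=q_\alpha-G_\alpha^T\bi{S},\qquad
P=\sum_\alpha\frac{|w_\alpha|^2}{2c_\alpha}
-S_3\frac{\partial\theta}{\partial x},\nonumber\\
H=\bi{b}\cdot\bi{S}
+\frac12\sum_\alpha\left(|q_\alpha|^2-\kappa|G_\alpha^T\bi{S}|^2\right).
\label{dens}
\end{eqnarray}
In the variables $\bi{S}$, $w_\alpha$, system (\ref{sys}) is Hamiltonian:
\begin{eqnarray}
\frac{\partial\bi{S}}{\partial t}=\frac{\delta H}{\delta\bi{S}}\times\bi{S},
\qquad
\frac{\partial w_\alpha}{\partial t}
=-c_\alpha\frac{\partial}{\partial x}\frac{\delta H}{\delta w_\alpha}.
\label{Ham}
\end{eqnarray}
The wave momentum $P$ generates the flow $-\partial/\partial x$. Hence all the
densities (\ref{dens}) are conserved.

Denote by $D$ and $D_t$ the total derivatives in $x$ and $t$ by virtue of
(\ref{sys}). A local function is a smooth function of the fields and of
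finitely many of their $x$-derivatives, with no explicit dependence on $x$ or
$t$. Its order is that of the highest derivative involved. It need only be
defined on a small open box in the space of these variables, and all the
statements below refer to such a box. Thus densities containing radicals or
denominators are admitted. A local function $I$ is a conserved density if
$D_tI=DF$ for a local $F$. A symmetry is a local solution of the linearized
system \cite{O}. Our result is the following criterion.

{\it (A) If $M=1$ and $\kappa=0$, then for any $\bi{b}$ and $G_1$ system
(\ref{sys}) has a Lax pair and nontrivial conserved densities of arbitrarily
high order.}

{\it (B) If $M\ge2$, then for any $\kappa$, $\bi{b}$, $G_\alpha$ and
$c_\alpha$ every symmetry of (\ref{sys}) has order at most one. Every conserved
density is, up to a constant and a total $x$-derivative, a linear combination
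of $H$, $P$ and the components of the $w_\alpha$.}

We begin with (A). In the variables $\tau=t-x/c_1$, $\zeta=x$ the system reads
\begin{eqnarray}
\frac{\partial\bi{S}}{\partial\tau}=\bOmega\times\bi{S},\qquad
\frac{\partial\bOmega}{\partial\zeta}=J(\bOmega\times\bi{S}),\qquad
J=\frac{G_1G_1^T}{c_1},
\label{one}
\end{eqnarray}
with $\bOmega-\bi{b}$ in the range of $J$. Put $\eta=\lambda-J$, where
$\lambda$ is the spectral parameter, and consider the linear system
\begin{eqnarray}
\frac{\partial\bxi}{\partial\tau}=\frac1\lambda\,\bOmega\times\eta\bxi,\qquad
\frac{\partial\bxi}{\partial\zeta}=\bi{S}\times\eta\bxi.
\label{Lax}
\end{eqnarray}
The commutator of the operators $\bxi\mapsto\bi{m}_{1,2}\times\eta\bxi$ is the
operator of the same form with the vector $\eta(\bi{m}_1\times\bi{m}_2)$, as
one checks in the eigenbasis of $J$. The compatibility condition of (\ref{Lax})
is therefore
\[
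\frac1\lambda\left[\frac{\partial\bOmega}{\partial\zeta}
-J(\bOmega\times\bi{S})\right]
=\frac{\partial\bi{S}}{\partial\tau}-\bOmega\times\bi{S}.
\]
It holds for all $\lambda$ exactly when (\ref{one}) does. This pair is an
instance of the construction of Golubchik and Sokolov \cite{GS}, which is based
on compatible Lie brackets.

Expand $A=(1-J/\lambda)^{1/2}$ and $\hat A=A^{-1}\det A$ in powers of
$1/\lambda$. By (\ref{Lax}), the vector $A\bxi$ rotates with angular velocity
$\hat A\bOmega$ in $\tau$ and $\lambda\hat A\bi{S}$ in $\zeta$. In spinor form,
the $\zeta$-equation has the matrix
$-\rmi\lambda(\hat A\bi{S})\cdot\hat{\bsigma}/2$, whose leading term has the
constant eigenvalues $\mp\rmi\lambda/2$. The usual diagonalization at
$\lambda\to\infty$ \cite{FT} gives at order $\lambda^{-k}$ a local law
$\partial_\tau I_k=\partial_\zeta F_k$. Each term of $I_k$ contains at most
$k+1$ differentiations in $\zeta$, and each term of $F_k$ at most $k$. Since
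$\hat A=1+O(1/\lambda)$, the terms with exactly $k+1$ differentiations do not
involve $J$. They form the densities of the isotropic Heisenberg magnet, whose
orders are unbounded even modulo total derivatives \cite{FT}. In the variables
$x$, $t$ the conserved density is $I_k-F_k/c_1$. It has the same leading part,
because $\partial_\zeta^i\bi{S}-D^i\bi{S}$ contains fewer than $i$
differentiations in $x$. This proves (A).

The solitons of (\ref{one}) can be obtained by a Darboux transformation
\cite{MaSa}, which here is a reflection. The form $\bxi\cdot\eta\bxi$ is
constant on solutions of (\ref{Lax}). Let $\bi{y}\ne0$ be a real solution with
real $\lambda=\lambda_1\ne0$ on which this form vanishes. Then
$\bi{y}\cdot\eta\bi{y}=(\lambda-\lambda_1)|\bi{y}|^2$, and (\ref{Lax}) is
covariant under
\begin{eqnarray}
\tilde{\bxi}=2\frac{\bi{y}\cdot\eta\bxi}{\bi{y}\cdot\eta\bi{y}}\,\bi{y}-\bxi,
\nonumber\\
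\tilde{\bi{S}}=2\frac{\bi{y}\cdot\bi{S}}{|\bi{y}|^2}\,\bi{y}-\bi{S},\qquad
\tilde{\bOmega}=2\frac{\bi{y}\cdot\bOmega}{\lambda_1|\bi{y}|^2}\,J\bi{y}
-\bOmega.
\label{DT}
\end{eqnarray}
Indeed, if $\partial\bxi=\bi{m}\times\eta\bxi$ and
$\partial\bi{y}=\bi{m}\times\eta\bi{y}+\bi{d}$, differentiation gives
$\partial\tilde{\bxi}=\tilde{\bi{m}}\times\eta\tilde{\bxi}$ with
$\tilde{\bi{m}}=\bi{m}+2\,\bi{y}\times\bi{d}/(\bi{y}\cdot\eta\bi{y})$. We have
$\bi{d}=(\lambda^{-1}-\lambda_1^{-1})\,\bOmega\times J\bi{y}$ for the
$\tau$-equation and $\bi{d}=(\lambda_1-\lambda)\,\bi{S}\times\bi{y}$ for the
$\zeta$-equation, which yields (\ref{DT}). A nonzero solution of a linear
system vanishes nowhere. Hence all the solutions obtained from a constant
background by iterating (\ref{DT}) with distinct $\lambda_1,\lambda_2,\dots$
are real and free of singularities.

Let us turn to (B). We combine the formal diagonalization used in the symmetry
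approach \cite{MSY} with the idea of Zakharov and Schulman \cite{ZS} that
resonant wave interactions obstruct additional integrals. The resonances are
taken here at high frequency on an arbitrary background, which lets us treat
all orders at once. Whenever a smooth function is shown to vanish at generic
points, it vanishes everywhere by continuity.

Let $s$ be a pair of coordinates on the sphere, and put
$U=(s,q_1,\dots,q_M)$. We regard $s$ as the block $U_0$, with velocity $c_0=0$.
Then (\ref{sys}) takes the form $D_tU+CDU=N(U)$, where $C$ equals $c_\alpha$ on
the block $\alpha$, and $N$ is affine in the $q_\alpha$. Put
$D_\alpha=D_t+c_\alpha D$, and let primes denote variations (Fr\'echet
derivatives) with respect to $U$. The linearized system is $D_tV={\cal L}V$
with ${\cal L}=-CD+N'$. For any local $f$ and any two of its solutions, the
chain rule gives
\begin{eqnarray}
(D_tf)''(V,\tilde V)=D_t[f''(V,\tilde V)]+f'\big(N''(V,\tilde V)\big).
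\label{var}
\end{eqnarray}

We call the coupling collinear if all the columns of all the $G_\alpha$ are
parallel. In that case we choose the frame so that
$G_\alpha=g_\alpha\bi{e}_3$ and $\bi{b}=b_1\bi{e}_1+b_3\bi{e}_3$, $b_1\ne0$,
and we take $s=(\theta,S_3)$. The equations become
\begin{eqnarray}
D_t\theta=\Omega_3-\frac{b_1S_3\cos\theta}{\sqrt{1-S_3^2}},\qquad
D_tS_3=b_1S_2,\qquad D_\alpha q_\alpha=g_\alpha b_1S_2.
\label{col}
\end{eqnarray}
Since $\Omega_3$ is affine in $U$, the forms $N''$ and $N'''$ then involve only
the spin blocks of their arguments.

There is a formal series $T=1+T_1D^{-1}+T_2D^{-2}+\dots$ with block
off-diagonal local coefficients such that the substitution $V=T\psi$ splits the
linearized system into
\begin{eqnarray}
D_\alpha\psi_\alpha=B^\alpha\psi_\alpha,\qquad
B^\alpha=B^\alpha_0+B^\alpha_1D^{-1}+\dots,\qquad\alpha=0,\dots,M.
\label{diag}
\end{eqnarray}
Indeed, the condition on $T$ and $B={\rm diag}(B^\alpha)$ is
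$D_t(T)+CD(T)+[C,T]D+TB=N'T$. At the power $D^{-i}$ its diagonal blocks
determine $B_i$, and its other blocks determine $T_{i+1}$. In particular,
\[
B_0^\alpha=N'_{\alpha\alpha},\qquad
(T_1)_{\beta\alpha}=\frac{N'_{\beta\alpha}}{c_\beta-c_\alpha},\qquad
B_1^\alpha=\sum_{\beta\ne\alpha}
\frac{N'_{\alpha\beta}N'_{\beta\alpha}}{c_\beta-c_\alpha}.
\]
For $\alpha\ge1$ we get
$B_0^\alpha\psi_\alpha=G_\alpha^T(G_\alpha\psi_\alpha\times\bi{S})$, so that
$B_0^\alpha$ is a skew matrix linear in $\bi{S}$. If $m_\alpha=1$ and
$\bi{g}_\alpha$ is the only column of $G_\alpha$, then
\begin{eqnarray}
B_0^\alpha=0,\qquad
B_1^\alpha=-\frac{1}{c_\alpha}(\bi{g}_\alpha\times\bOmega)\cdot
(\bi{g}_\alpha\times\bi{S})+\phi(\bi{S})
\label{B1}
\end{eqnarray}
with some function $\phi$. For collinear coupling $\phi=0$ and
$B_1^\alpha=-g_\alpha^2b_1S_1/c_\alpha$.

Fix two different blocks $\beta$ and $\tilde\beta$. Put $V=T\psi$ and
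$\tilde V=T\tilde\psi$, where $\psi$ has only the block $\beta$, $\tilde\psi$
has only the block $\tilde\beta$, and both obey (\ref{diag}). We treat
$D^i\psi$ and $D^j\tilde\psi$, with integer $i$ and $j$, as independent
variables. A differential expression bilinear in $V$ and $\tilde V$ is a formal
series in their products, with local coefficients and with $i$, $j$ bounded
above. We assign to such a product the symbol $k^il^j$ and the degree $i+j$.
The terms of a given degree form a Laurent polynomial in $k$ and $l$. On the
terms of highest degree, $D$ acts as multiplication by $k+l$, and $D_\alpha$
acts as multiplication by the nonzero linear form
\[
\Lambda_\alpha=(c_\alpha-c_\beta)k+(c_\alpha-c_{\tilde\beta})l.
\]
This gives the following resonance rule. {\it Let $X$ be such a series and $E$
a linear map with local coefficients. If $Z=D_\alpha X+EX$ has degree at most
$d$, then $X$ has degree at most $d-1$, and the part of $Z$ of degree $d$
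vanishes on the line $\Lambda_\alpha=0$.} For the same reason, if
$Z=(D_t-{\cal L})X$ has degree at most $d$, the block $\alpha$ of its part of
degree $d$ vanishes on that line. When $\alpha$, $\beta$, $\tilde\beta$ are all
different, none of $k$, $l$, $k+l$ vanishes identically on the line. Three
different blocks are available because $M\ge2$.

The block $\beta$ of $V$ has degree $0$, and its other blocks have degree at
most $-1$. For $\beta\ge1$ we evaluate leading coefficients on the basis vector
that corresponds to a chosen column $\bi{g}$ of $G_\beta$. The spin block of
$V$ then begins with
\begin{eqnarray}
-\frac{\bi{g}\times\bi{S}}{c_\beta k}.
\label{spin}
\end{eqnarray}
For collinear coupling this is a variation of the azimuth alone,
$\delta\theta=-g_\beta/(c_\beta k)$.

The main step is the following property of each block $\alpha\ge1$; we omit the
superscript of $B$. {\it Let $\nu$ be a constant, and let a local
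$m_\alpha\times m_\alpha$ matrix $r$ satisfy
\begin{eqnarray}
D_\alpha r+[r,B_0]=\nu Df,\qquad
f=\cases{B_1&for $m_\alpha=1$\\B_0&for $m_\alpha\ge2$.\\}
\label{key}
\end{eqnarray}
Then $\nu=0$ and $r$ is constant.}

To prove it, suppose that $r$ has order at most $n$, where $n\ge1$, and put
$p=\partial r/\partial(D^nq_\alpha)$. The coefficients of the derivatives of
order $n+1$ in (\ref{key}) show that $r$ does not depend on the $n$th
derivatives of the other blocks. Take $\beta\ge1$, $\beta\ne\alpha$, and
$\tilde\beta=0$, and denote by $\delta\bi{S}$ the tangent vector representing
$\tilde\psi$. By (\ref{var}), the second variation of (\ref{key}) is
\begin{eqnarray}
D_\alpha X+[X,B_0]=-r'\big(N''(V,\tilde V)\big)+\nu Df''(V,\tilde V)-Z_0,
\label{key2}
\end{eqnarray}
where $X=r''(V,\tilde V)$ and
\[
Z_0=[r'(V),B_0'(\tilde V)]+[r'(\tilde V),B_0'(V)]+[r,B_0''(V,\tilde V)].
\]
The series $r'(V)$ and $r'(\tilde V)$ have degree at most $n-1$, and so does
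$Z_0$. For $m_\alpha=1$ we have $Z_0=0$. The series $N''(V,\tilde V)$ has
degree at most $0$, and the part of degree $0$ of its block $\alpha$ is
$G_\alpha^T(\bi{g}\times\delta\bi{S})$.

Consider first $m_\alpha=1$. If the coupling is not collinear, choose $\beta$
and $\bi{g}$ so that $\bi{h}=\bi{g}_\alpha\times\bi{g}\ne0$. By (\ref{B1}), the
leading parts of $N_\alpha''(V,\tilde V)$ and $f''(V,\tilde V)$ are
\begin{eqnarray}
\bi{h}\cdot\delta\bi{S}\qquad\mbox{and}\qquad
-\frac{1}{c_\alpha}(\bi{h}\times\bi{g}_\alpha)\cdot\delta\bi{S}.
\label{lead}
\end{eqnarray}
If the coupling is collinear, $f''(V,\tilde V)$ and all the blocks of
$N''(V,\tilde V)$ have degree at most $-1$. By (\ref{col}), the two leading
parts are now $g_\alpha b_1\delta\theta\,\delta S_1$ and
$g_\alpha^2b_1\delta\theta\,\delta S_2/c_\alpha$. These are the expressions
(\ref{lead}) with $\bi{h}=\bi{e}_1$, multiplied by the common factor
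$g_\alpha b_1\delta\theta$. In both cases, the resonance rule applied to
(\ref{key2}) gives $p\,\bi{h}\cdot\delta\bi{S}=0$ for $n\ge2$. Thus $p=0$, and
we descend to $n=1$. There the rule gives
\[
\left(p\,\bi{h}+\frac{\nu}{c_\alpha}\,\bi{h}\times\bi{g}_\alpha\right)
\cdot\delta\bi{S}=0
\]
for all tangent $\delta\bi{S}$. The vector in brackets is thus parallel to
$\bi{S}$. It is also orthogonal to $\bi{g}_\alpha$, so it vanishes at generic
$\bi{S}$. Its two terms are orthogonal, whence $p=\nu=0$. Now $r$ has order
zero, and $D_\alpha r=0$ implies that $r=r(q_\alpha)$ and
$r'\,\bi{g}_\alpha\cdot(\bOmega\times\bi{S})=0$. By the spanning property, $r$
is constant.

Let now $m_\alpha\ge2$. Since $f$ depends only on $\bi{S}$, the series
$Df''(V,\tilde V)$ has degree at most $0$. The resonance rule gives
$p\,G_\alpha^T(\bi{g}\times\delta\bi{S})=0$ for every $n\ge1$. Hence $p$
annihilates the constant subspace
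\[
\Pi=\{G_\alpha^T\bi{z}:\ \bi{z}\cdot\bi{g}=0\}.
\]
Either $\Pi$ is the whole space, or it is the orthogonal complement of a vector
$e_0$ with $G_\alpha e_0=\bi{g}$. Fix a nonzero $e=G_\alpha^T\bi{z}\in\Pi$. The
vector $G_\alpha e$ is not parallel to $\bi{g}$, because
$\bi{z}\cdot G_\alpha e=|e|^2$. Differentiating (\ref{key}) with respect to
$D^nq_\alpha$ in the direction $e$, we find
\[
D_\alpha(pe)+p\,(B_0e)+[pe,B_0]=0,
\]
so $p$ annihilates $B_0e$ too. If $\Pi$ is a proper subspace, then
$e_0\cdot B_0e=\bi{g}\cdot(G_\alpha e\times\bi{S})$ is generically nonzero, and
$B_0e\notin\Pi$. Thus $p=0$ in either case, and by induction $r$ has order
zero.

The terms of (\ref{key}) with first derivatives now give
$r=\nu B_0/c_\alpha+\varrho(q_\alpha)$. The remaining terms give
\[
W(\bOmega\times\bi{S})+[\varrho,B_0(\bi{S})]=0,\qquad
W(\bi{z})\equiv\frac{\nu}{c_\alpha}B_0(\bi{z})+\varrho'(G_\alpha^T\bi{z}).
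\]
The linear map $W$ depends only on $q_\alpha$. Differentiation in $q_\beta$
yields $W(\bi{g}\times\bi{S})=0$, that is,
$W(\bi{z})=(\bi{g}\cdot\bi{z})\,W_0(q_\alpha)$. Therefore
\begin{eqnarray}
\bi{g}\cdot(\bOmega\times\bi{S})\,W_0+[\varrho,B_0(\bi{S})]=0.
\label{alg}
\end{eqnarray}
The skew part of $r$ also satisfies (\ref{key}), so in proving $\nu=0$ we may
assume $\varrho$ to be skew. For $m_\alpha=2$ the commutator in (\ref{alg})
then vanishes. For $m_\alpha=3$ the matrices $B_0(\bi{S})$ span $so(3)$, where
commutation with a nonzero element has rank two. Equation (\ref{alg}) allows
rank one at most, so $\varrho=0$. In both cases $W_0=0$ by the spanning
property, and $W=0$. For $m_\alpha=3$ this means $\nu=0$. For $m_\alpha=2$ we
get $\nu=0$ by taking $\bi{z}$ normal to the columns of $G_\alpha$, since then
$G_\alpha^T\bi{z}=0$ and $B_0(\bi{z})\ne0$.

Return to a general $r$, now with $\nu=0$. Then $\varrho'$ annihilates $\Pi$,
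so $\varrho$ and $W_0$ do not change when $q_\alpha$ is shifted along $e$. The
derivative of (\ref{alg}) in this direction is
$\bi{g}\cdot(G_\alpha e\times\bi{S})\,W_0=0$. Hence $W_0=0$ and $\varrho'=0$,
which proves the property of (\ref{key}).

Let $\Phi$ be a symmetry, $D_t\Phi={\cal L}\Phi$. The first variation of this
equation shows that $R=T^{-1}\Phi'T$ obeys
\[
D_t(R)=[-CD+B,R]+T^{-1}N''(\Phi,\cdot)\,T.
\]
The last term has order at most $0$ in $D$. Commutation with $CD$ raises the
order of an off-diagonal block by one, so these blocks of $R$ have negative
order. The diagonal blocks satisfy
\begin{eqnarray}
D_\alpha(R_\alpha)=[B^\alpha,R_\alpha]+(B_0^\alpha)'(\Phi)+O(D^{-1}).
\label{R}
\end{eqnarray}

Take $\alpha\ge1$, and write $R_\alpha=rD^n+r_1D^{n-1}+r_2D^{n-2}+\dots$ with
$n\ge1$. The coefficient of $D^n$ in (\ref{R}) is equation (\ref{key}) with
$\nu=0$. Hence $r$ is constant and commutes with all $B_0(\bi{S})$. It is thus
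a multiple of the identity for $m_\alpha=1,3$ and a multiple of a rotation for
$m_\alpha=2$. Suppose that $n\ge2$ and $r\ne0$. If $m_\alpha=1$, then $B_0=0$,
and the coefficient of $D^{n-2}$ gives
\[
D_\alpha r_2=-nr\,DB_1.
\]
This is (\ref{key}) with $\nu\ne0$, which is impossible. If $m_\alpha\ge2$, the
coefficient of $D^{n-1}$ gives
\[
D_\alpha(r^{-1}r_1)+[r^{-1}r_1,B_0]=-n\,DB_0+(r^{-1}B_1r-B_1).
\]
The matrix in the last brackets is symmetric. The skew part of $r^{-1}r_1$
therefore solves (\ref{key}) with $\nu=-n$, which is again impossible. We
conclude that all the $R_\alpha$ with $\alpha\ge1$ have order at most one.

It remains to examine the spin block. Let $R_0=rD^n+\dots$ with $n\ge2$. Then
the leading term of $\Phi'$ is ${\rm diag}(r,0,\dots,0)D^n$. This time take
both $\beta,\tilde\beta\ge1$. By (\ref{var}), the second variation of
$D_t\Phi={\cal L}\Phi$ is
\begin{eqnarray}
(D_t-{\cal L})\Phi''(V,\tilde V)=-\Phi'\big(N''(V,\tilde V)\big)+Z_1,
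\label{sec}
\end{eqnarray}
where
\[
Z_1=N''(\Phi'V,\tilde V)+N''(V,\Phi'\tilde V)+N'''(\Phi,V,\tilde V).
\]
By the bounds just proved, $\Phi'V=TR\psi$ has degree at most $1$, and its spin
block has degree at most $0$. The same holds for $\Phi'\tilde V$. As $N$ is
affine in the $q_\alpha$, the degree of $Z_1$ is at most $0$. For collinear
coupling it is at most $-1$.

If the coupling is not collinear, we can choose $\beta\ne\tilde\beta$ and
columns $\bi{g}$, $\tilde{\bi{g}}$ of $G_\beta$, $G_{\tilde\beta}$ with
$\bi{h}=\bi{g}\times\tilde{\bi{g}}\ne0$. The series $N''(V,\tilde V)$ has
degree at most $-1$. On the line $\Lambda_0=0$ we have
$c_{\tilde\beta}l=-c_\beta k$. By (\ref{spin}), the leading part of the spin
block of $N''(V,\tilde V)$ reduces there to a commutator of vector fields,
\[
\frac{\bi{g}\times(\tilde{\bi{g}}\times\bi{S})
-\tilde{\bi{g}}\times(\bi{g}\times\bi{S})}{c_\beta k}
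=\frac{\bi{h}\times\bi{S}}{c_\beta k}.
\]
If the coupling is collinear, $N''(V,\tilde V)$ has degree at most $-2$.
Differentiating (\ref{col}) twice in $\theta$, we find that its spin block
begins with $-b_1\delta\theta\,\delta\tilde\theta\;\bi{h}\times\bi{S}$, where
$\bi{h}=\bi{e}_1$. Apply the resonance rule to (\ref{sec}) with $d=n-1$ in the
first case and $d=n-2$ in the second. The term $Z_1$ does not contribute, and
in both cases
\begin{eqnarray}
r\,(\bi{h}\times\bi{S})=0,\qquad\bi{h}\ne0,\qquad\bi{h}\cdot\bi{g}=0.
\label{ker}
\end{eqnarray}
Equation (\ref{R}) gives $D_tr=[\partial N_0/\partial s,r]$. Applying $D_t$ to
(\ref{ker}), we see that $r$ also annihilates the commutator of the vector
fields $\bOmega\times\bi{S}$ and $\bi{h}\times\bi{S}$, taken at fixed
$q_\alpha$. This commutator is affine in the $q_\alpha$, and one of its
coefficients is $\pm(\bi{g}\times\bi{h})\times\bi{S}$. That vector is
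independent of $\bi{h}\times\bi{S}$ when $\bi{g}\cdot\bi{S}\ne0$. At generic
points the $2\times2$ matrix $r$ thus annihilates two independent vectors, and
$r=0$. So every symmetry has order at most one.

Finally, let $I$ be a conserved density. By Noether's theorem in Hamiltonian
form \cite{O}, replacing $H$ by $I$ on the right-hand sides of (\ref{Ham})
gives a symmetry. Hence $\delta I/\delta w_\alpha$ has order zero, and
$\delta I/\delta s$ has order at most one. The Fr\'echet derivative of
$(\delta I/\delta s,\delta I/\delta w)$ is self-adjoint, so its coefficient of
$D$ is a skew matrix. Only the $2\times2$ spin block of this matrix can be
nonzero, and the equality of mixed partial derivatives shows that this block
does not depend on $DU$. The spin part of the symmetry is therefore
$\mu_0(U)D\bi{S}$ plus terms of order zero. Equation (\ref{R}) gives
$D_t\mu_0=0$. Thus $\mu_0$ does not depend on the $q_\alpha$, and it is
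constant by the spanning property.

After adding $\mu_0P$ to $I$, all the variational derivatives have order zero.
Then $I=I(U)$ up to a total derivative. For such a density, $D_tI=DF$ means
that $C\,\partial I/\partial U$ is a gradient and that $I'(N)=0$. As the
velocities are distinct, the first condition gives
$I=I_0(s)+\sum_\alpha I_\alpha(q_\alpha)$. The coefficient of $D$ in $R_\alpha$
is $-c_\alpha I_\alpha''$. It is symmetric, so by the above it is a constant
multiple of the identity. Subtracting a constant and a combination of the
$w_\alpha$, we may put $I_\alpha=\mu_\alpha|q_\alpha|^2/2$. The second
condition becomes
\begin{eqnarray}
\Big(\nabla I_0+\sum_\alpha\mu_\alpha G_\alpha q_\alpha\Big)\cdot
(\bOmega\times\bi{S})=0.
\label{last}
\end{eqnarray}
Its terms quadratic in the waves give
$(\mu_\alpha-\mu_\beta)\,G_\alpha q_\alpha\times G_\beta q_\beta=0$. Hence
$\mu_\alpha=\mu_\beta$ unless all the columns of $G_\alpha$ and $G_\beta$ are
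parallel. If the coupling is not collinear, two such blocks can both be
compared with a third one, so all the $\mu_\alpha$ coincide. If it is
collinear, the coefficient of $q_\alpha$ in (\ref{last}) gives
$\partial I_0/\partial\theta+\mu_\alpha b_1S_2=0$ for every $\alpha$, with the
same conclusion. Subtracting $\mu_1H$, we are left with a function of $s$
alone. It is constant by (\ref{last}) and the spanning property. This completes
the proof of (B).

Let us show that the loss of integrability does not destroy the solitons of
\cite{SU}. Consider a solution of (\ref{full}) that depends on $t-x/v$, where
$v\ne0,\pm a_j$. Let ${\cal E}_j\to0$ and
$\bi{S}\to\bi{S}_0=-\bi{b}/\omega_0$ at infinity, where $\omega_0=|\bi{b}|>0$.
Put $\bDelta=\bi{S}-\bi{S}_0$. The wave equations give
${\cal E}_j=\gamma\,\bi{f}_j\cdot\bDelta/(v^2-a_j^2)$, and the Bloch equation
becomes that of the Zhukovsky--Volterra gyrostat:
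\begin{eqnarray}
\dot{\bDelta}=\bi{S}\times Q\bDelta,\qquad
Q=\gamma\sum_j\frac{\bi{f}_j\bi{f}_j^T}{a_j^2-v^2}-\omega_0.
\label{gyro}
\end{eqnarray}
Its first integral $\bDelta\cdot Q\bDelta$ is zero by the boundary conditions.
Make the inversion $\bi{Y}=-2\bDelta/|\bDelta|^2$. Its differential is
$-2/|\bDelta|^2$ times the reflection in the plane normal to $\bDelta$. This
reflection maps $\bi{S}$ to $\bi{S}_0$, fixes $Q\bDelta$ and reverses
orientation. Hence (\ref{gyro}) turns into the linear equation
\begin{eqnarray}
\dot{\bi{Y}}=Q\bi{Y}\times\bi{S}_0,\qquad
\bi{S}_0\cdot\bi{Y}=1,\qquad\bi{Y}\cdot Q\bi{Y}=0,
\label{conic}
\end{eqnarray}
and $\bi{S}=\bi{S}_0-2\bi{Y}/|\bi{Y}|^2$.

The two constraints in (\ref{conic}) define an invariant conic. The rest points
on it are its singular points, where $Q\bi{Y}=0$. A pulse is an orbit going to
infinity in both directions. Up to translation, the pulses of velocity $v$ thus
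correspond one-to-one to the unbounded connected components of the conic that
have no singular points. A hyperbola gives two exponentially localized pulses
with $\tau_p^{-2}=-\det Q_\perp$, where $Q_\perp$ is the restriction of the
form $Q$ to the plane normal to $\bi{S}_0$. A parabola or a line gives a
rational pulse.

In the geometry of \cite{SU}, put $\tau_c=F_{55}/(\omega_0F_{44})$,
$\chi=(t-x/v)/\tau_p$ and $\Gamma=1-(1+\varepsilon)\tau_c^2/\tau_p^2$, where
$\varepsilon$ need not be small. Solving (\ref{conic}), we find
\[
v^2=a^2-\frac{\gamma\omega_0F_{44}^2\,\varepsilon}{1+\varepsilon},
\]
which is required to be positive, and, for $\Gamma>0$,
\begin{eqnarray}
\omega_0F_{44}{\cal E}_2=\pm\frac{2(1+\varepsilon)}{\tau_p}\,
\frac{\sqrt{|\Gamma|}\,\cosh\chi}
{1+|\Gamma|(\sinh^2\chi+\varepsilon\cosh^2\chi)}.
\label{pulse}
\end{eqnarray}
For $\Gamma<0$ the functions $\cosh$ and $\sinh$ change places, and the pulse
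is bipolar. As $\varepsilon\to0$, these solutions become the kinks and the
neutral kinks of the mSG equation, up to a shift of $\chi$. Profiles of the
form (\ref{pulse}) were found within the UP approximation by Bakhar and Ustinov
\cite{BU}. We see that they remain exact without it, and only the velocity
changes.

In this paper we determined when the equations of acoustic pulses in a crystal
with spin-$\frac12$ impurities have higher local conservation laws. The
geometry and the pulse duration play no role. The unidirectional system has
such laws exactly when the components coupled to the spins share one velocity,
so (\ref{one}) is the most general extension of the mSG model with this
property among systems (\ref{full}) and (\ref{UP}). Any velocity mismatch,
however small, leaves only the integrals (\ref{dens}). So does the backward
wave, in acoustics and in optics alike. The classification does not cover
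nonlocal integrals, such as those containing the displacements themselves, or
densities depending explicitly on $x$ and $t$.

\end{document}
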